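\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.3in]{geometry}
\usepackage[round]{natbib}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\def\op{{\rm op}}\def\col{{\rm col}}
\def\R{\mathbb{R}}\def\E{\mathbb{E}}\def\pr{\mathbb{P}}\def\Id{\mathbb{I}}
\def\bA{\mathbf{A}}\def\bB{\mathbf{B}}\def\bP{\mathbf{P}}\def\bX{\mathbf{X}}
\def\ba{\mathbf{a}}\def\bg{\mathbf{g}}\def\br{\mathbf{r}}\def\bu{\mathbf{u}}
\def\bv{\mathbf{v}}\def\bw{\mathbf{w}}\def\by{\mathbf{y}}
\def\bbeta{{\boldsymbol\beta}}\def\bmu{{\boldsymbol\mu}}
\def\beps{{\boldsymbol\varepsilon}}\def\hg{\widehat{\boldsymbol\gamma}}
\def\cD{\mathcal{D}}\def\cF{\mathcal{F}}\def\cG{\mathcal{G}}\def\cI{\mathcal{I}}
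\def\cM{\mathcal{M}}\def\cN{\mathcal{N}}\def\cS{\mathcal{S}}\def\cT{\mathcal{T}}
\def\cV{\mathcal{V}}\def\ccA{\mathscr{A}}\def\ccE{\mathscr{E}}

\title{Best Subset Selection Revisited: Two Complexities, One Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study exact support recovery by best subset selection (BSS) in sparse linear regression with a fixed design. \citet{roy2023} proved that BSS succeeds once an \emph{identifiability margin} exceeds a threshold set by the complexities of the \emph{residualized signals} and the \emph{spurious projections}. Their proof combines three concentration theorems, one of which is a deviation bound for suprema of second-order chaos. We give a self-contained proof of about one page that uses a Gaussian integral, Markov's inequality and union bounds over dyadic nets. It has explicit constants, allows dependent noise, and needs no lower bound on the complexities. We also give a short proof of their necessary condition, without its auxiliary hypotheses on the complexities.
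\end{abstract}

\section{Introduction}

Deciding which of many features drive a response is a basic task in high-dimensional statistics. We work with the linear model
\begin{equation}\label{eq:model}
\by=\bX\bbeta+\beps ,
\end{equation}
in which the design $\bX\in\R^{n\times p}$ is deterministic and $\beps$ is centered noise of scale $\sigma>0$. The support $\cS:=\{j:\beta_j\neq0\}$ has size $s$, where $1\le s<p$, and $p$ may be far larger than $n$. The goal is to find $\cS$ exactly.

Best subset selection (BSS) picks the $s$ columns that fit $\by$ best. Its cost long made surrogates such as the LASSO \citep{tibshirani1996} the practical choice, but progress in integer optimization \citep{bertsimas2016} has renewed interest in it. For Gaussian random designs, its sample complexity was studied by \citet{wainwright2009} and \citet{gao2025}. \citet{zhang2026} treat penalized all-subset selection under correlated designs. For fixed designs, \citet{guo2020} showed that BSS is consistent when an identifiability margin $\tau_*$ is at least of order $\sigma^2(\log p)/n$. \citet{roy2023} refined this by accounting for the geometry of the competing models. Their main theorem replaces $\log p$, up to an additive term, by $\ccE^2\log p$. Here $\ccE$ is the larger of two normalized entropy integrals, and it can be small when the spurious features are strongly correlated.

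This paper gives an elementary proof of that theorem. Section~\ref{sec:bss} recalls BSS, and Section~\ref{sec:complexities} defines the margin and the two complexities. Section~\ref{sec:main} states the sufficient condition, an example and the necessary condition. All proofs are in Section~\ref{sec:proofs}.

\paragraph{Notation.} We write $[p]=\{1,\dots,p\}$, $a\vee b=\max\{a,b\}$, $\Id_n$ for the identity matrix and $\col(\bA)$ for the column space of $\bA$. Distances between matrices are measured in the operator norm $\norm{\cdot}_\op$. A set of vectors is treated as a set of $1\times n$ matrices, so its metric is Euclidean. For a finite set $\cF$, a $u$-net is a subset of $\cF$ that has a point within distance $u$ of every point of $\cF$. The covering number $\cN(\cF,u)$ is the least size of a $u$-net. The packing number $\cM(\cF,u)$ is the largest size of a subset whose pairwise distances exceed $u$.

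\paragraph{Brief summary of main contributions.}
Let $\cD$ be a competing model, let $\cI=\cD\cap\cS$ and $k=\abs{\cS\setminus\cD}$, and let $\bP_\cD$ project onto the columns indexed by $\cD$. Comparing $\cD$ with $\cS$ produces three noise terms, and \citet{roy2023} use a different theorem for each (Table~\ref{tab:tools}). Two observations make this unnecessary.
\begin{enumerate}
\item \emph{Nothing has to be centered.} The true quadratic term favors $\cS$, so it can be discarded. The spurious quadratic term equals $\norm{(\bP_\cD-\bP_\cI)\beps}_2^2$, so an upper bound on a norm is enough.
\item \emph{The increments of that norm have low rank.} Two spurious projections with the same $\cI$ differ by a matrix of rank at most $2k$. The triangle inequality along dyadic nets therefore costs only $O(\sigma\sqrt k)$ beyond the entropy integral, and the margin pays for this. The linear term is the rank-one case of the same estimate.
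\end{enumerate}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\caption{Treatment of the three noise terms in the sufficiency proof.}
\label{tab:tools}
\medskip
\begin{tabular}{|l|p{6.6cm}|l|}
\hline
Term & \citet{roy2023} & This paper\\
\hline\hline
Linear & Dudley's tail bound \citep{wainwright2019} & Lemma~\ref{lem:max}\\
Spurious quadratic & Chaos bound \citep{krahmer2014,banerjee2019}, the $\gamma_2$ functional, and an assumed lower bound on the complexity & Lemma~\ref{lem:max}\\
True quadratic & Hanson--Wright \citep{rudelson2013} & Discarded\\
\hline
\end{tabular}
\end{table}

The individual tools are not new. The expansion of the residual sum of squares and the grouping of models by their overlap with $\cS$ follow \citet{guo2020} and \citet{roy2023}. Lemma~\ref{lem:max} combines the chaining of \citet{dudley1967} with the Gaussian linearization used by \citet{hsu2012}. Chaining over subspaces in the projection metric appears in \citet{mantzel2014} and \citet{dirksen2016}, and \citet{franguridi2019} prove a related bound for random matrices. For independent coordinates, \citet{krahmer2014} use decoupling to obtain a bound like Lemma~\ref{lem:max} with no rank restriction. Our point is that the elementary low-rank case gives the whole theorem.

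\section{Best subset selection}\label{sec:bss}

For $\cD\subseteq[p]$, let $\bX_\cD$ consist of the columns $\bX_j$ with $j\in\cD$, and let $\bP_\cD$ be the orthogonal projection onto $\col(\bX_\cD)$, with $\bP_\varnothing=\mathbf 0$. When the sparsity is known, BSS returns
\[
\widehat\cS_{\rm best}\in\mathop{\arg\min}_{\abs{\cD}\le s}R_\cD,
\qquad R_\cD:=\norm{(\Id_n-\bP_\cD)\by}_2^2 .
\]
Put $\bmu:=\bX\bbeta$. The \emph{residualized signal} of $\cD$ is $\br_\cD:=(\Id_n-\bP_\cD)\bmu$. The following deterministic inequality weighs it against the noise.

\begin{lemma}\label{lem:rss}
For every $\cD\subseteq[p]$, with $\cI=\cD\cap\cS$,
\[
R_\cD-R_\cS\ \ge\ \norm{\br_\cD}_2^2-2\abs{\br_\cD^\top\beps}-\norm{(\bP_\cD-\bP_\cI)\beps}_2^2 .
\]
\end{lemma}

\section{Identifiability margin and two complexities}\label{sec:complexities}

\subsection{Identifiability margin}
The competing models form the class $\ccA:=\{\cD\subseteq[p]:\abs{\cD}=s,\ \cD\ne\cS\}$. The margin of \citet{guo2020} is
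\begin{equation}\label{eq:margin}
\tau_*:=\min_{\cD\in\ccA}\frac{\norm{\br_\cD}_2^2}{n\abs{\cS\setminus\cD}} .
\end{equation}
\citet{roy2023} denote it by $\tau_*(s)$ and write $\norm{\br_\cD}_2^2/n$ as $\bbeta_{\cS\setminus\cD}^\top\Gamma(\cD)\bbeta_{\cS\setminus\cD}$. As in their setting, we assume throughout that $\tau_*>0$ and that any $s$ columns of $\bX$ are linearly independent. The latter is used only for Theorem~\ref{thm:nec}.

\subsection{Complexities of residualized signals and spurious projections}
For $\cI\subsetneq\cS$, let $\ccA_\cI:=\{\cD\in\ccA:\cD\cap\cS=\cI\}$. With $k=s-\abs{\cI}$, this class has $\binom{p-s}{k}\le p^k$ members. We ignore any $\cI$ for which it is empty. Set $\hg_\cD:=\br_\cD/\norm{\br_\cD}_2$ and
\[
\cT_\cI:=\{\hg_\cD:\cD\in\ccA_\cI\},\qquad
\cG_\cI:=\{\bP_\cD-\bP_\cI:\cD\in\ccA_\cI\}.
\]
The members of $\cG_\cI$ are the \emph{spurious projections}. They are orthogonal projections of rank at most $k$, because $\cD$ adds $k$ columns to $\cI$. In terms of the entropy integral
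\[
J(\cF):=\int_0^\infty\sqrt{\log\cN(\cF,u)}\,du ,
\]
the two complexities and their maximum are, with $0/0=0$,
\begin{equation}\label{eq:complexities}
\ccE_{\cT_\cI}:=\frac{J(\cT_\cI)}{\sqrt{\log\abs{\ccA_\cI}}},\qquad
\ccE_{\cG_\cI}:=\frac{J(\cG_\cI)}{\sqrt{\log\abs{\ccA_\cI}}},\qquad
\ccE:=\max_{\cI\subsetneq\cS}\,(\ccE_{\cT_\cI}\vee\ccE_{\cG_\cI}).
\end{equation}

\begin{remark}
Like \citet{roy2023}, we normalize by counting one element per model. Counting only distinct elements can only increase $\ccE$, so Theorem~\ref{thm:suf} covers that convention too. Allowing net points outside $\cF$ changes $J(\cF)$ by at most a factor of two, which affects only the constants.
\end{remark}

\subsection{Noise and complexities}
We require only that the noise be sub-Gaussian as a vector.

\begin{assumption}\label{ass:noise}
For all $\ba\in\R^n$, $\ \E\exp(\ba^\top\beps)\le\exp(\sigma^2\norm{\ba}_2^2/2)$.
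\end{assumption}

The i.i.d.\ $\sigma$-sub-Gaussian noise of \citet{roy2023} satisfies this, since the expectation then factors over coordinates. Both complexities enter through the next lemma.

\begin{lemma}\label{lem:max}
Let Assumption~\ref{ass:noise} hold. Let $\cF$ be a finite nonempty set of $m\times n$ matrices, each of rank at most $k$ and operator norm at most $1$. Then, for all $t>0$,
\[
\pr\Big\{\max_{\bA\in\cF}\norm{\bA\beps}_2>8\sigma\big(J(\cF)+\sqrt t\,\big)\Big\}\le\frac{2^k}{e^t-1}.
\]
\end{lemma}

\section{Theoretical properties of BSS}\label{sec:main}

\subsection{Model selection consistency under known sparsity}

\begin{theorem}[Sufficiency]\label{thm:suf}
Let Assumption~\ref{ass:noise} hold, and let $0\le\eta<1$ and $0<\delta<1$. If
\begin{equation}\label{eq:cond}
\sqrt{n\tau_*}\ \ge\ \frac{20\,\sigma}{1-\eta}\Big(\ccE\sqrt{\log p}+\sqrt{\log(10s/\delta)}\Big),
\end{equation}
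then, with probability at least $1-\delta$,
\begin{equation}\label{eq:gap}
R_\cD-R_\cS>n\eta\tau_*\qquad\text{for every }\cD\ne\cS\text{ with }\abs{\cD}\le s .
\end{equation}
\end{theorem}

The main theorem of \citet{roy2023} follows from one choice of $\delta$.

\begin{corollary}[Theorem 1 of \citealp{roy2023}]\label{cor:rtz}
Let Assumption~\ref{ass:noise} hold, let $0\le\eta<1$, and put $C_0=2000$. If
\begin{equation}\label{eq:rtz}
\frac{\tau_*}{\sigma^2}\ \ge\ \frac{C_0}{(1-\eta)^2}\left[\ccE^2+\sqrt{\frac{\log(es)\vee\log\log(ep)}{\log(ep)}}\,\right]\frac{\log(ep)}{n},
\end{equation}
then, with probability at least $1-\{es\vee\log(ep)\}^{-1}$, we have $\widehat\cS_{\rm best}=\cS$ and
\begin{equation}\label{eq:nearbest}
\Big\{\widehat\cS:\ \abs{\widehat\cS}=s,\ R_{\widehat\cS}\le\min_{\abs{\cD}=s}R_\cD+n\eta\tau_*\Big\}=\{\cS\}.
\end{equation}
\end{corollary}

The original statement also assumes independent noise and $\min_\cI\ccE_{\cG_\cI}>\{\log(ep)\}^{-1/2}$ (Assumption~1 there). Neither is needed. The proof also shows that the square root in \eqref{eq:rtz} can be replaced by its square, which is no larger.

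\begin{remark}
The minimum in \eqref{eq:nearbest} includes $\cS$, as in \citet[Theorem~2.1]{guo2020}. The display in \citet{roy2023} writes it over $\ccA$. Their proof and their discussion of the theorem make clear that \eqref{eq:nearbest} is meant.
\end{remark}

\subsection{Illustrative example}
Let $\cS=\{1\}$ and let every column have squared norm $n$. Suppose that $\bX_1$ is orthogonal to the other columns, and that $\bX_j^\top\bX_l/n\ge r\ge0$ for all $j,l\ge2$. Then $\tau_*=\beta_1^2$, the set $\cT_\varnothing$ is a single point, and $\cG_\varnothing$ has diameter at most $\sqrt{1-r^2}$. Hence $\ccE^2\le1-r^2$. When $1-r^2\le1/\log(ep)$, the design violates Assumption~1 of \citet{roy2023}. Theorem~\ref{thm:suf} still gives recovery with probability at least $1-\delta$ under the condition
\[
\sqrt n\,\abs{\beta_1}\ge20\sigma\big(1+\sqrt{\log(10/\delta)}\,\big),
\]
which does not involve $p$.

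\subsection{Necessary condition}
The converse concerns models that miss exactly one true feature. Following \citet{roy2023}, put $H(\cF):=\sup_{u>0}\frac u2\sqrt{\log\cM(\cF,u)}$ and
\[
\widehat\tau:=\max_{\cD\in\ccA:\,\abs{\cS\setminus\cD}=1}\frac{\norm{\br_\cD}_2^2}{n},\qquad
\ccE^*:=\max_{\cI\subset\cS:\,\abs{\cI}=s-1}\frac{H(\cT_\cI)\vee H(\cG_\cI)}{\sqrt{\log(p-s)}} .
\]

\begin{theorem}[Necessity]\label{thm:nec}
There is a universal constant $C_1>0$ with the following property. If $\beps\sim{\sf N}(\mathbf 0,\sigma^2\Id_n)$, $p>4e$, $s\le p/2$ and
\[
\widehat\tau\le C_1(\ccE^*)^2\,\frac{\sigma^2\log(ep)}{n},
\]
then $\pr(\widehat\cS_{\rm best}\neq\cS)\ge1/10$.
\end{theorem}

This contains both parts of Theorem~2 of \citet{roy2023}, without their Assumption~3 and Condition~1. Their proof uses one decomposition for each complexity and then distinguishes cases according to which is larger. We instead find a single Gaussian maximum that forces failure and dominates both complexities. Like them, we use Sudakov's inequality to pass to packing numbers.

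\section{Conclusion}
The sufficient condition of \citet{roy2023} follows from one deterministic inequality and one maximal inequality for low-rank matrices, applied to each of the two families. Their necessary condition follows from a calculation in a plane and two textbook facts about Gaussian vectors. We have not treated their supplementary extension to generalized linear models.

\setcounter{section}{0}
\setcounter{equation}{0}
\setcounter{lemma}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thelemma}{S\arabic{lemma}}

\section*{Supplementary sections}
\section{Proof of main results}\label{sec:proofs}

Dividing $\by$, $\bbeta$ and $\beps$ in \eqref{eq:model} by $\sigma$, we take $\sigma=1$ throughout.

\subsection{Proof of Lemma \ref{lem:rss}}
Expanding the square, and using $\bmu\in\col(\bX_\cS)$ and $\cI\subseteq\cS$, we get
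\begin{align*}
R_\cD&=\norm{\br_\cD}_2^2+2\br_\cD^\top\beps+\norm{\beps}_2^2-\norm{\bP_\cD\beps}_2^2,\\
R_\cS&=\norm{\beps}_2^2-\norm{\bP_\cS\beps}_2^2\le\norm{\beps}_2^2-\norm{\bP_\cI\beps}_2^2 .
\end{align*}
Subtract, and note that $\norm{\bP_\cD\beps}_2^2-\norm{\bP_\cI\beps}_2^2=\norm{(\bP_\cD-\bP_\cI)\beps}_2^2$ because $\cI\subseteq\cD$. \qed

\subsection{Proof of Lemma \ref{lem:max}}

\paragraph{One matrix:} Let $\bB\in\R^{m\times n}$ have rank at most $2k$ and $\norm{\bB}_\op\le1$. Let $\bg\sim{\sf N}(\mathbf 0,\Id_m)$ be independent of $\beps$. Then
\[
\E\,e^{\norm{\bB\beps}_2^2/4}
=\E\,e^{\bg^\top\bB\beps/\sqrt2}
\le\E\,e^{\norm{\bB^\top\bg}_2^2/4}
\le\big(\E\,e^{g_1^2/4}\big)^{2k}=2^k .
\]
The first step integrates over $\bg$, and the second applies Assumption~\ref{ass:noise} given $\bg$. The third holds because $\bB^\top\bg$ is no longer than the projection of $\bg$ onto $\col(\bB)$. By Markov's inequality,
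\begin{equation}\label{eq:one}
\pr\big(\norm{\bB\beps}_2>2\sqrt x\,\big)\le2^ke^{-x}\qquad\text{for all }x>0 .
\end{equation}

\paragraph{All matrices:} Put $\cF_0=\{\mathbf 0\}$. For $j\ge1$, let $\cF_j$ be a $2^{-j}$-net of $\cF$ of size $N_j=\cN(\cF,2^{-j})$. Give each $\bA\in\cF_j$ a parent $\bA'\in\cF_{j-1}$ with $\norm{\bA-\bA'}_\op\le2^{1-j}$. The difference has rank at most $2k$, so \eqref{eq:one} applies with $\bB=2^{j-1}(\bA-\bA')$ and $x=\log N_j+jt$. By a union bound, outside an event of probability at most $\sum_{j\ge1}2^ke^{-jt}=2^k/(e^t-1)$,
\[
\norm{(\bA-\bA')\beps}_2\le2^{2-j}\big(\sqrt{\log N_j}+j\sqrt t\,\big)\qquad\text{for all }j\ge1\text{ and }\bA\in\cF_j .
\]
Since $\cF$ is finite, $\cF_j=\cF$ for large $j$. Following parents from any $\bA\in\cF$ down to $\mathbf 0$, the triangle inequality gives
\[
\norm{\bA\beps}_2\le8\sum_{j\ge1}2^{-j-1}\sqrt{\log N_j}+4\sqrt t\sum_{j\ge1}j2^{-j}\le8J(\cF)+8\sqrt t .
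\]
The last step uses $\cN(\cF,u)\ge N_j$ for $2^{-j-1}<u\le2^{-j}$. \qed

\subsection{Proof of Theorem \ref{thm:suf}}
Let $L=\log(10s/\delta)$. Fix $\cI\subsetneq\cS$ and put $k=s-\abs{\cI}\ge1$. Both $\cT_\cI$ and $\cG_\cI$ consist of matrices of rank at most $k$ and norm at most $1$. By \eqref{eq:complexities}, both have entropy integral at most $\ccE\sqrt{k\log p}$. Apply Lemma~\ref{lem:max} to each with $t=kL$. There are at most $s^k$ sets $\cI$ for each $k$, and $e^{kL}-1\ge e^{kL}/2$. So the exceptional events have total probability at most
\[
\sum_{k\ge1}2s^k\,\frac{2^k}{e^{kL}-1}\le4\sum_{k\ge1}\Big(\frac\delta5\Big)^k\le\delta .
\]
Outside these events, \eqref{eq:cond} and \eqref{eq:margin} show that, for every $\cI$ and every $\cD\in\ccA_\cI$,
\begin{align*}
\abs{\hg_\cD^\top\beps}\vee\norm{(\bP_\cD-\bP_\cI)\beps}_2
&\le8\sqrt k\,\big(\ccE\sqrt{\log p}+\sqrt L\,\big)\\
&\le\tfrac25(1-\eta)\sqrt{kn\tau_*}\ \le\ \tfrac25(1-\eta)\norm{\br_\cD}_2 .
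\end{align*}
Lemma~\ref{lem:rss} now yields
\[
R_\cD-R_\cS\ge\Big\{1-\tfrac45(1-\eta)-\tfrac4{25}(1-\eta)^2\Big\}\norm{\br_\cD}_2^2>\eta\norm{\br_\cD}_2^2\ge n\eta\tau_* .
\]
This is \eqref{eq:gap} for $\abs{\cD}=s$. Every smaller model is contained in a member of $\ccA$, since $p>s$, and removing columns cannot decrease $R_\cD$. \qed

\subsection{Proof of Corollary \ref{cor:rtz}}
Let $\ell=\log(es)\vee\log\log(ep)$, so that $1\le\ell\le\log(ep)$, and take $\delta=e^{-\ell}$. Then $\log(10s/\delta)\le2+2\ell\le4\ell$. By the Cauchy--Schwarz inequality,
\[
\big(\ccE\sqrt{\log p}+2\sqrt\ell\,\big)^2\le5\big(\ccE^2\log p+\ell\big)\le5\Big(\ccE^2+\sqrt{\ell/\log(ep)}\Big)\log(ep).
\]
As $5\cdot20^2=C_0$, condition \eqref{eq:rtz} implies \eqref{eq:cond}. Both conclusions follow from \eqref{eq:gap}. \qed

\subsection{Proof of Theorem \ref{thm:nec}}
Suppose that $\pr(\widehat\cS_{\rm best}\ne\cS)<1/10$. We bound $\rho:=\sqrt{n\widehat\tau}$ from below. Fix $\cI\subset\cS$ with $\abs{\cI}=s-1$.

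\paragraph{Reduction to a plane:} Write $\br_\cI=b\bu$, where $b>0$ and $\bu$ is a unit vector. Then $\bP_\cS-\bP_\cI=\bu\bu^\top$. For $j\notin\cS$, let $\cD_j=\cI\cup\{j\}$ and write $\bP_{\cD_j}-\bP_\cI=\bu_j\bu_j^\top$, choosing the unit vector $\bu_j$ so that $\bu_j^\top\bu\ge0$. We have $\br_{\cD_j}=b(\Id_n-\bu_j\bu_j^\top)\bu$, which is nonzero because $\tau_*>0$. Hence there are $\theta_j\in(0,\pi/2]$ and a unit vector $\bw_j\perp\col(\bX_\cS)$ such that
\begin{equation}\label{eq:plane}
\bu_j=\cos\theta_j\,\bu+\sin\theta_j\,\bw_j,\qquad
\hg_{\cD_j}=\sin\theta_j\,\bu-\cos\theta_j\,\bw_j,
\end{equation}
and $b\sin\theta_j=\norm{\br_{\cD_j}}_2\le\rho$. Put $z=\bu^\top\beps$, $z_j=\bw_j^\top\beps$ and $W=0\vee\max_{j\notin\cS}z_j$. Then $\bu^\top\by=b+z$ and $\bw_j^\top\by=z_j$, and $z$ is independent of $(z_j)_{j\notin\cS}$.

\paragraph{A large maximum forces failure:} Let $Y=\abs{b+z}$, and let $\zeta\in\{-1,1\}$ be the sign of $b+z$. If $\zeta z_j>\rho+\abs z$ for some $j$, then $\zeta z_j>Y\sin\theta_j$, and so
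\[
\zeta\,\bu_j^\top\by=Y\cos\theta_j+\zeta z_j\sin\theta_j>Y(\cos\theta_j+\sin^2\theta_j)\ge Y .
\]
In that case $R_{\cD_j}-R_\cS=Y^2-(\bu_j^\top\by)^2<0$, and BSS fails. Given $z$, the vector $(\zeta z_j)_j$ has the same law as $(z_j)_j$. Therefore
\begin{equation}\label{eq:fail}
\pr(W>\rho+\abs z)<1/10 .
\end{equation}
This has two consequences. First, for any one $j$, the left side is at least $\pr(z_j>\rho+\abs z)\ge\frac14-\rho/\sqrt{2\pi}$. Hence $\rho>1/3$. Second, $\pr(\abs z\le1)>1/2$, so \eqref{eq:fail} and independence give $\pr(W\le\rho+1)>4/5$. Since $W$ is a $1$-Lipschitz function of $\beps$, Lemma~\ref{lem:gauss}(a) and Chebyshev's inequality give $\pr(W\ge\E W-2)\ge3/4$. These two events intersect, so $\E W\le\rho+3$.

\paragraph{The maximum dominates both complexities:} By \eqref{eq:plane}, both $\bu_j^\top\beps$ and $-\hg_{\cD_j}^\top\beps$ are at most $\abs z+W$. Also $H(\cG_\cI)\le H(\{\bu_j\}_{j\notin\cS})$, because
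\[
\norm{\bu_j\bu_j^\top-\bu_l\bu_l^\top}_\op=\sqrt{1-(\bu_j^\top\bu_l)^2}\le\norm{\bu_j-\bu_l}_2 .
\]
Applying Lemma~\ref{lem:gauss}(b) to $\{\bu_j\}_{j\notin\cS}$ and to $-\cT_\cI$, we obtain
\[
c\,\{H(\cT_\cI)\vee H(\cG_\cI)\}\le\E\abs z+\E W\le\rho+4<13\rho .
\]
This holds for every $\cI$ of size $s-1$, so $c^2(\ccE^*)^2\log(p-s)<169\,n\widehat\tau$. Finally, $(p-s)^2\ge p^2/4>ep$, and thus $n\widehat\tau>(c^2/338)(\ccE^*)^2\log(ep)$. The theorem follows with $C_1=c^2/338$. \qed

\section{Technical lemmas}
These two classical facts are used only in the proof of Theorem~\ref{thm:nec}. Part (a) is the Gaussian Poincar\'e inequality \citep[Section~3.7]{boucheron2013}. Part (b) is Sudakov's inequality \citep[Theorem~7.4.1]{vershynin2018}, combined with $\cM(\cV,u)\le\cN(\cV,u/2)$.

\begin{lemma}\label{lem:gauss}
Let $\bg\sim{\sf N}(\mathbf 0,\Id_n)$.
\begin{enumerate}
\item[(a)] If $f:\R^n\to\R$ is $1$-Lipschitz, then ${\rm Var}\,f(\bg)\le1$.
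\item[(b)] There is a universal constant $c>0$ such that $\E\max_{\bv\in\cV}\bv^\top\bg\ge c\,H(\cV)$ for every finite nonempty $\cV\subset\R^n$.
\end{enumerate}
\end{lemma}

\end{document}
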